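\documentclass[a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\B}[1]{{\mathbf #1}}
\newcommand{\F}[1]{{\mathfrak #1}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\la}{{\lambda}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Nonvanishing of a two-cocycle]{A short proof of the nonvanishing
of the Ismagilov--Losik--Michor class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gal and K\k edra that the
two-cocycle of Ismagilov, Losik and Michor is not a coboundary for the
universal cover of a closed symplectically aspherical manifold. It
uses only a bump function and the Stokes formula. The strong form of
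the theorem, which identifies the pullback of the class with the
symplectic class, is obtained by writing down one explicit cochain.
\end{abstract}

\maketitle

\section{Introduction}

Consider an exact symplectic manifold $(M,d\la)$ of dimension $2n>0$
which is connected and satisfies $H^1(M;\B R)=0$. Ismagilov, Losik and
Michor \cite{ILM} associated with it a real two-cocycle $\F G$ on the
discrete group $\Symp(M,d\la)$ of its symplectic diffeomorphisms. They
showed that $[\F G]\neq0$ for $\B R^{2n}$ and for noncompact Hermitian
symmetric spaces. The purpose of this note is to simplify the proof of
the following result.

\begin{theorem}[Gal--K\k edra {\cite[Theorem 1.1]{GK}}]\label{T:main}
If $(M,d\la)$ is the universal cover of a closed symplectic manifold
$(X,\sigma)$, then $\F G$ is not a coboundary.
\end{theorem}

We prove it by averaging. A cochain bounding $\F G$ yields a primitive
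of $d\la$ which is invariant under the deck transformations, and this
would make $\sigma$ exact.

\subsection{The strong form}
Gal and K\k edra derive Theorem \ref{T:main} from a more precise
statement. We prove that statement too, independently of
Theorem~\ref{T:main}.

\begin{theorem}[Gal--K\k edra {\cite[Theorem 3.3]{GK}}]\label{T:strong}
Suppose that $(M,d\la)$ is a regular cover of a closed symplectic
manifold $(X,\sigma)$, with deck group $\Gamma$ and classifying map
$c\colon X\to B\Gamma$. Then
$$
c^*[\F G|_\Gamma]=[\sigma]\in H^2(X;\B R).
$$
Consequently, $[\F G]^n\neq0$ in $H^{2n}(\Symp(M,d\la);\B R)$.
\end{theorem}

\subsection{Earlier work}
The argument in \cite{GK} first replaces $\F G$ by a cohomologous
cocycle which measures areas of triangles. It then matches these
triangles with two-cells of $X$. For this it takes a simplicial model
of $B\Gamma$, a {\sc cw}-structure on $X$ with one vertex, and a
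subdivision for which $c$ is cellular.

None of these steps occurs below. Our proof of Theorem \ref{T:main}
needs no algebraic topology. For Theorem \ref{T:strong} we put the
correcting one-cochain on $X$ instead of on the group. It is then
given by the closed formula \eqref{Eq:a}, which works for all smooth
simplices at once, so nothing has to be deformed or matched.

The tools are classical, and our contribution is the short route. The
functions $K_g$ and the identity \eqref{Eq:key} are taken from
\cite[Section 2]{GK}; see also \cite[Section 3]{ILM} and \cite{GK1}.
The averaging is the partition of unity device from Weil's proof of
the de Rham theorem \cite{Weil}, and the labelling of simplices by
group elements goes back to Eilenberg and MacLane \cite{EM}.

Losik and Michor \cite{LM} and Maruyama \cite[Section 4]{Mar} describe
$\F G$ in the double complex of group cochains with values in forms.
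For a Lie group acting on itself, \cite[Proposition 2.5]{LM} deduces
nonvanishing from the absence of an invariant primitive by means of a
spectral sequence. Closest to our averaging argument is the paper of
Bei, Diverio and Trapani, with an appendix by Claudon \cite{BDT}. It
contains an explicit passage, in both directions, between two-cocycles
on the fundamental group and closed two-forms which are exact on the
universal cover.

\section{Definition of the cocycle}\label{S:definition}

Fix a point $x\in M$. For $g\in\Symp(M,d\la)$ the form $g^*\la-\la$ is
closed, and hence exact. Let $K_g\colon M\to\B R$ be the unique
function with
$$
dK_g=g^*\la-\la,\qquad K_g(x)=0.
$$
The cocycle of \cite{ILM} is
$$
\F G(g,h):=\int_x^{hx}(g^*\la-\la)=K_g(hx).
$$
All we need to know about it is that
\begin{equation}\label{Eq:key}
K_g\circ h-K_{gh}+K_h=\F G(g,h).
\end{equation}
Indeed, the differential of the left-hand side is
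$$
(h^*g^*\la-h^*\la)-(h^*g^*\la-\la)+(h^*\la-\la)=0,
$$
and its value at $x$ is $K_g(hx)$. Evaluating \eqref{Eq:key} at $kx$,
where $k\in\Symp(M,d\la)$, gives the cocycle identity for $\F G$. The
proofs below are valid for every choice of $x$ and $\la$.

\section{Proofs of the theorems}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}.}\label{SS:main}
Let $\Gamma\subset\Symp(M,d\la)$ be the deck group. Since $X$ is
compact, some compactly supported smooth function $\rho\geq0$ on $M$
is positive at a point of every $\Gamma$-orbit. Dividing it by the
locally finite sum $\sum_{g\in\Gamma}\rho\circ g$, we may assume that
this sum equals $1$.

Suppose that $\F G(g,h)=\F b(g)-\F b(gh)+\F b(h)$ on $\Gamma$ for some
$\F b\colon\Gamma\to\B R$, and put $F_g:=K_g-\F b(g)$. Then
\eqref{Eq:key} reads $F_g\circ h=F_{gh}-F_h$. Therefore the smooth
function
$$
u:=\sum_{g\in\Gamma}(\rho\circ g)\,F_g
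$$
satisfies, for every $h\in\Gamma$,
$$
u\circ h=\sum_{g\in\Gamma}(\rho\circ gh)\,(F_{gh}-F_h)=u-F_h.
$$
As $h^*\la=\la+dF_h$, the form $\la+du$ is $\Gamma$-invariant. It
descends to a one-form $\alpha$ on $X$ with $d\alpha=\sigma$, and we
reach the contradiction
$$
0\neq\int_X\sigma^n=\int_X d(\alpha\wedge\sigma^{n-1})=0.
$$
So $\F G$ is not a coboundary, even after restriction to $\Gamma$.
\qed

\subsection{Proof of Theorem \ref{T:strong}.}
We first recall how $c^*$ acts on cochains. Let $D\subset M$ be a set
which meets every $\Gamma$-orbit exactly once; no regularity is
required of it. A singular $k$-simplex $s$ of $X$ has a unique lift
$\tilde s$ whose first vertex lies in $D$. The vertices of $\tilde s$
are uniquely written as
$$
y_0,\quad g_1y_1,\quad g_1g_2y_2,\quad\dots,\quad g_1\cdots g_ky_k
\qquad(y_i\in D,\ g_i\in\Gamma).
$$
Call $(g_1,\dots,g_k)$ the {\bf label} of $s$. A $k$-cocycle $\F f$ on
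$\Gamma$ gives the singular cocycle
$\F f_D(s):=\F f(g_1,\dots,g_k)$.

For the covering $E\Gamma\to B\Gamma$ and such a set
$D'\subset E\Gamma$, the same recipe gives the canonical isomorphism
$H^*(\Gamma;\B R)\cong H^*(B\Gamma;\B R)$. Indeed, that isomorphism is
induced by any equivariant augmentation-preserving chain map from the
singular complex of $E\Gamma$ to the standard resolution
\cite[Sections I.4, I.5 and I.7]{Brown}. One such map sends a simplex
with vertices in $\gamma_0D',\dots,\gamma_kD'$ to
$(\gamma_0,\dots,\gamma_k)$. Take for $D$ the preimage of $D'$ under
the equivariant map $M\to E\Gamma$ covering $c$. Then $s$ and
$c\circ s$ have the same label, and so $c^*[\F f]=[\F f_D]$.

By the de Rham theorem \cite[Chapter 5]{Warner}, real cohomology can
be computed with smooth simplices, and integration over them
identifies the de Rham cohomology ring with $H^*(X;\B R)$. Thus we
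have to show that $s\mapsto\int_s\sigma-\F G_D(s)$ is a coboundary.

For a smooth one-simplex $e$ of $X$ whose lift $\tilde e$ ends at
$gy$, where $g\in\Gamma$ and $y\in D$, define
\begin{equation}\label{Eq:a}
\F a(e):=\int_{\tilde e}\la-K_g(y).
\end{equation}
Let $s$ be a smooth two-simplex with edges $e_{01},e_{12},e_{02}$, and
let $\tilde s$ have vertices $y_0,gy_1,ghy_2$, where $y_i\in D$. Then
$\tilde e_{12}$ runs from $y_1$ to $hy_2$, and
$\partial\tilde s=\tilde e_{01}+g\tilde e_{12}-\tilde e_{02}$. The
Stokes formula and \eqref{Eq:a} give
\begin{align*}
\int_s\sigma
&=\int_{\tilde e_{01}}\la+\int_{\tilde e_{12}}g^*\la
  -\int_{\tilde e_{02}}\la,\\
\delta\F a(s)
&=\int_{\tilde e_{01}}\la+\int_{\tilde e_{12}}\la
  -\int_{\tilde e_{02}}\la-K_g(y_1)-K_h(y_2)+K_{gh}(y_2).
\end{align*}
Subtract, using $\int_{\tilde e_{12}}(g^*\la-\la)=K_g(hy_2)-K_g(y_1)$
and then \eqref{Eq:key}:
$$
\int_s\sigma-\delta\F a(s)
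=K_g(hy_2)-K_{gh}(y_2)+K_h(y_2)=\F G(g,h)=\F G_D(s).
$$
Hence $c^*[\F G|_\Gamma]=[\sigma]$. The class $[\F G]^n$ therefore
pulls back to $[\sigma^n]$, which is nonzero because $X$ is closed.
\qed

\begin{remark}
Formula \eqref{Eq:a} comes from the first proof. If $\rho$ is replaced
there by the characteristic function of $D$, then
$u(gy)=F_{g^{-1}}(gy)=-F_g(y)$ for $y\in D$. So $\F a$ is the
counterpart of $\la+du$ among singular cochains.
\end{remark}

\section{An application}\label{S:application}

The averaging argument allows the action to have finite stabilisers,
so it also covers orbifold quotients.

\begin{corollary}
If a subgroup $\Gamma\subset\Symp(M,d\la)$ acts properly
discontinuously and cocompactly, but not necessarily freely, then
$[\F G|_\Gamma]\neq0$.
\end{corollary}

\begin{proof}
Otherwise Section \ref{SS:main} provides the functions $\rho$ and $u$,
and $\beta:=(\la+du)\wedge(d\la)^{n-1}$ is a $\Gamma$-invariant
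primitive of the volume form $(d\la)^n$. Integrating by parts and
changing variables, we get
\begin{align*}
0<\int_M\rho\,d\beta
&=-\sum_{g\in\Gamma}\int_M(\rho\circ g)\,d\rho\wedge\beta\\
&=-\int_M\rho\;d\Big(\sum_{g\in\Gamma}\rho\circ g^{-1}\Big)\wedge\beta=0,
\end{align*}
which is absurd.
\end{proof}

\end{document}
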